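# Frustrated Bonds and the Stiffness of 2D Magnets beyond First Order in $x/T$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the effect of a small concentration $x$ of strongly frustrated bonds on the stiffness and the correlation length of a classical two-dimensional ferro- or antiferromagnet. No mean-field decoupling is made, and the defects are not assumed to be frozen. At low temperature the stiffness depends on $y=Ux/T$, where $U$ is fixed by the ground state of one defect. We prove that this state is unique up to rotation, and find a $U$ three to four times larger than the Schwinger boson value for antiferromagnets. For the resulting system of interacting dipoles we prove that the stiffness is multiplied by $1-y+y^2/2$, up to terms of almost third order. The coefficient $1/2$ is universal, and replaces the $1/3$ given by the theory of frozen dipoles. A frustrated plaquette has no dipole moment at any coupling, and gives no $x/T$ correction to the stiffness.

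## I. INTRODUCTION

About 2% of holes remove the Néel order of $\mathrm{La_2CuO_4}$, and smaller concentrations already shorten the two-dimensional (2D) correlation length $\xi$. In the frustration model [1], each localized hole reverses the sign of one exchange bond. When the reversed coupling $J'$ exceeds the host coupling $J$, the spins cant, and the canting angle falls off like the potential of a dipole [2–4].

These dipoles reduce the stiffness $\rho_s$, and with it $\ln\xi\simeq2\pi\rho_s/T$. Glazman and Ioselevich [5] treated them as thermally rotating moments and obtained

$$\rho_s=JF(y),\qquad y=Ux/T, \tag{1.1}$$

with $F=1-y$ to first order. Here and below $J$ includes the factor $S^2$.

Korenblit [6] derived the first-order term from the lattice model by the Schwinger boson mean-field method. With $t=(J'-J)/J$, his low-temperature amplitude is $U=2Jt/(1+t)$ for the antiferromagnet and twice this for the ferromagnet. He found a still larger amplitude for frustrated plaquettes in antiferromagnets.

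To go past first order, Cherepanov, Korenblit, Aharony and Entin-Wohlman [7] replaced the moments by frozen random fields. Their renormalization group gives

$$F=1-y+y^2/3, \tag{1.2}$$

which they use as an interpolation down to the temperatures at which the moments freeze. Krüger and Scheidl [8] questioned both the freezing in Ref. [7] and the fixed length of the moments in Ref. [5]. Recent work [9] concerns $T=0$. As far as we know, the equilibrium stiffness has not been determined beyond first order.

There are two obstacles. The dipolar interaction is not absolutely summable. Moreover, a fraction of order $y$ of the defects have a neighbor to which they are coupled more strongly than $T$. Such pairs cannot be treated perturbatively, and they enter at order $y^2$.

We overcome both obstacles and find, for $N$-component spins and any $\epsilon>0$,

$$F(y)=1-y+\frac{y^2}{2}+O(y^{3-\epsilon}),\qquad U=\frac{p^2}{2(N-1)J}. \tag{1.3}$$

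Here $p$ is the dipole moment of one defect in its exact ground state. For Heisenberg spins, $U\simeq6.6\,Jt$ near the threshold and $U\simeq8J$ for $t\gg1$. For plaquettes $U=0$. The coefficient $1/2$ does not depend on $N$, on $J'$, or on the distribution of defect strengths.

The paper is arranged as follows. Section II solves the single defect problem and reduces the lattice model to interacting dipoles. Section III proves Eq. (1.3) for these dipoles. The correlation length and the Néel temperature follow in Sec. IV, and plaquettes are treated in Sec. V. Section VI discusses the results and their limits, and the Appendix evaluates $p$.

Sections II B, III and V contain proofs. The reduction in Sec. II C is a low-temperature expansion whose errors are estimated by power counting. Section IV uses the standard renormalization group of the sigma model.

## II. FRUSTRATED BONDS IN A 2D MAGNET

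### A. The Hamiltonian

We consider unit vectors with $N\ge2$ components on the square lattice,

$$H=-\sum_{\langle ij\rangle}J_{ij}\,\vec S_i\cdot\vec S_j . \tag{2.1}$$

Each $J_{ij}$ independently equals $-J'$ with probability $x/2$, and $J$ otherwise. There are thus $x$ defects per site. We take $J'>J$ and put $n=N-1$. Reversing the spins of one sublattice turns (2.1) into the antiferromagnet, so the results hold for both magnets.

The stiffness is the second derivative of the free energy per site with respect to a uniform twist $A$. The twist is applied along a lattice direction $\mathbf e$, in a spin plane containing the order parameter. It is measured on a scale $L$ large compared with the spacing of the defects and small compared with $\xi$.

### B. The single defect problem

Place one defect at the center of a large box, and fix the boundary spins along $\vec\Omega$. The line bisecting the defect bond is a mirror line. We first minimize $H$ among the states

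$$\vec S_i=\vec\Omega\cos\theta_i+\vec\sigma\sin\theta_i,\qquad \vec\sigma\perp\vec\Omega,\quad|\vec\sigma|=1, \tag{2.2}$$

where $\theta$ is odd under the reflection and $0\le\theta\le\pi/2$ in the right half of the box. Since $J'>J$, the collinear state is unstable [3,4], and the minimizer is not zero.

In the right half, the derivative of the energy with respect to $\theta_i$ is proportional to

$$J\sum_j\sin(\theta_i-\theta_j)+X_i\sin2\theta_i ,$$

where $X_i$ is the coupling of site $i$ to its mirror image. At $\theta_i=0$ this is negative unless all neighbors also have $\theta_j=0$. At $\theta_i=\pi/2$ it is positive unless all neighbors have $\theta_j=\pi/2$. Hence $0<\theta_i<\pi/2$ at every interior site, and the state is stationary: $\sum_jJ_{ij}\vec S_j=\Lambda_i\vec S_i$.

We show that it is the absolute minimum, using site-dependent Lagrange multipliers in the manner of Ref. [10]. Define $\mathcal L_{ij}=\Lambda_i\delta_{ij}-J_{ij}$ on the interior sites. Any other state $\vec S+\vec d$ satisfies $\vec S_i\cdot\vec d_i=-|\vec d_i|^2/2$. Therefore, exactly,

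$$H(\vec S+\vec d)-H(\vec S)=\frac12\sum_{ij}\mathcal L_{ij}\,\vec d_i\cdot\vec d_j . \tag{2.3}$$

The matrix $\mathcal L$ commutes with the reflection. In each parity sector it acts on the half box, and the bonds crossing the mirror line enter only its diagonal. All remaining off-diagonal elements equal $-J$ or zero. For a positive function $w$ and any function $g$, we then have in either sector

$$(gw)\cdot\mathcal L(gw)=J\sum_{\langle ij\rangle}w_iw_j(g_i-g_j)^2+\sum_iw_i(\mathcal Lw)_i\,g_i^2 . \tag{2.4}$$

In the odd sector take $w=\sin\theta$, for which $\mathcal Lw=0$. In the even sector take $w=\cos\theta$, for which $\mathcal Lw$ is positive next to the boundary and zero elsewhere. It follows that $\mathcal L\ge0$ and that its only null vector is $\sin\theta$.

By (2.3), every ground state has the form (2.2) with the same $\theta$ and a different $\vec\sigma$. These rotations are also the only directions in which the energy is flat to second order. Thus the moment has a fixed length at low temperature, as was assumed in Ref. [5].

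To find the moment, put $\eta_{ij}=\theta_j-\theta_i$ and

$$q_{ij}=J\eta_{ij}-J_{ij}\sin\eta_{ij},\qquad \mathbf P=\sum_{\langle ij\rangle}q_{ij}(\mathbf r_j-\mathbf r_i). \tag{2.5}$$

Stationarity is the lattice Poisson equation $J\sum_j\eta_{ij}=\sum_jq_{ij}$. On the host bonds the source $q$ is cubic in $\eta$, so it is localized near the defect. In an infinite lattice the far field is therefore $\theta\simeq\mathbf P\cdot\mathbf r/(2\pi Jr^2)$. The vector $\mathbf P$ lies along the bond, and we write $p=|\mathbf P|$.

### C. Finite concentration of defects

Take an $L\times L$ torus and let $x,T\to0$ with $x/T$ and $V=xL^2$ fixed. The defects are then far apart. Each is in a state (2.2), with its own $\vec\sigma_k$.

Rotate the spins around one defect by a small, slowly varying transverse field $\vec\pi$. To first order the energy changes by

$$\sum J_{ij}\sin\eta_{ij}\ \vec\sigma\cdot(\vec\pi_j-\vec\pi_i)\simeq J\sum\eta_{ij}\,\vec\sigma\cdot(\vec\pi_j-\vec\pi_i)-\vec\sigma\cdot(\mathbf P\cdot\nabla)\vec\pi ,$$

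where we used (2.5). The first term on the right is the cross term in the harmonic energy of $\vec\pi+\theta\vec\sigma$. Denoting the total transverse field again by $\vec\pi$, we obtain

$$H_{\rm eff}=\frac J2\int d^2r\,|\nabla\vec\pi|^2-\sum_k\vec\sigma_k\cdot(\mathbf P_k\cdot\nabla)\vec\pi(\mathbf r_k). \tag{2.6}$$

This is the model of Ref. [5], with the moment now given by (2.5). A related reduction for XY spins appears in Ref. [11].

The gradient produced at one defect by the others is of order $x$, so the coupling kept in (2.6) is of order $T$. The omitted terms are smaller by the following factors.

1. Higher multipoles carry at least one more inverse distance, a factor $x^{1/2}$.
2. Deformations of the core are stable by Sec. II B. Their energy is quadratic in the gradient, a factor $x$.
3. The curvature of the spin sphere gives a factor $\pi^2\sim(x+T/J)\ln L$.
4. Short spin waves give each defect a free energy which by symmetry does not depend on $\vec\sigma_k$. They change $J$ and $p$ by a relative amount of order $(T/J)\ln L$.
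5. The fraction of defects with a neighbor within a fixed distance $r_0$ is of order $xr_0^2$.

All these factors vanish in the limit considered.

The twist adds $\frac12JL^2A^2-A\sum_k\sigma_k^1\,\mathbf P_k\cdot\mathbf e$ to (2.6). We integrate out $\vec\pi$, measure lengths in units of $x^{-1/2}$, and put $\vec s_i=\sqrt n\,\vec\sigma_i$ and $\mathbf a_i=\mathbf P_i/p$. The positions become a Poisson process of unit density on a square torus of area $V$. The self-energies do not depend on the $\vec s_i$, so the Boltzmann weight is

$$\exp\Big(\frac12\sum_{i\ne j}K_{ij}\,\vec s_i\cdot\vec s_j\Big),\qquad K_{ij}=2y\,\mathbf a_i\cdot\Gamma(\mathbf r_i-\mathbf r_j)\,\mathbf a_j, \tag{2.7}$$

$$\Gamma^{\mu\nu}(\mathbf r)=\frac1V\sum_{\mathbf k\ne0}\frac{k^\mu k^\nu}{k^2}e^{i\mathbf k\cdot\mathbf r},\qquad y=\frac{xp^2}{2nJT}. \tag{2.8}$$

This identifies the energy $U$ in (1.3). The ratio $\rho_s/J$ becomes

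$$F_V(y)=1-\frac{2y}{V}\,\overline{\langle M^2\rangle},\qquad M=\sum_iv_is_i^1,\qquad v_i=\mathbf a_i\cdot\mathbf e . \tag{2.9}$$

Angular brackets denote the thermal average, and the bar denotes the configurational average.

## III. THE RENORMALIZATION OF THE STIFFNESS

We now allow the $\mathbf a_i$ to be any independent, identically distributed, bounded vectors with $\overline{a^\mu a^\nu}=\delta^{\mu\nu}/2$. This includes mixtures of defects, with $p^2$ the mean square moment. We prove the following statement.

*For every $\epsilon>0$ there are positive constants $\delta$, $y_0$ and $C$ such that, for $y\le y_0$ and all $V\ge1/y$,*

$$F_V(y)\le1-y+\tfrac12y^2+Cy^{3-\epsilon}. \tag{3.1}$$

*If also $V\le\exp(y^{-\delta})$, then*

$$F_V(y)\ge1-y+\tfrac12y^2-Cy^{3-\epsilon}. \tag{3.2}$$

*Both bounds hold for all $V\ge1/y$ if the clusters of more than $y^{-2\delta}$ dipoles, defined below, are removed.*

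### A. Clusters

Draw a disk of radius $1/4$ around each dipole. A cluster $\alpha$ is a connected group of overlapping disks, and $|\alpha|$ is its size. A disk overlaps $\pi/4<1$ others on average. By comparison with a subcritical branching process, a given dipole belongs to a cluster of size greater than $k$ with probability at most $Ce^{-ck}$. In particular, $\Sigma=\sum_\alpha|\alpha|^2$ satisfies $\overline\Sigma\le CV$.

Call a cluster small if $|\alpha|\le m=y^{-2\delta}$, and large otherwise. In this section the symbols $\lesssim$ and $O(\cdot)$ hide a constant times a fixed power of $m$. This power does not depend on $\delta$, which is chosen at the end.

Couplings inside a cluster will be treated exactly. Let $\tilde K$ be the matrix of couplings between different clusters. For numbers $w_i$, let $\boldsymbol\phi_w(\mathbf r)$ be the field obtained by spreading each $w_i\mathbf a_i$ uniformly over its disk. The kernel $\Gamma$ is harmonic away from the origin, so spreading does not change the coupling between disjoint disks. Hence

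$$w\cdot\tilde Kw'=2y\,(\boldsymbol\phi_w,\Gamma\boldsymbol\phi_{w'})-2y\sum_\alpha(\boldsymbol\phi_{w_\alpha},\Gamma\boldsymbol\phi_{w'_\alpha}), \tag{3.3}$$

where $w_\alpha$ is the restriction of $w$ to $\alpha$.

Convolution with $\Gamma$ is an orthogonal projection in $L^2$, and $\|\boldsymbol\phi_w\|_2^2\le C\sum_\alpha|\alpha|\,|w_\alpha|^2$. Let $\kappa$ be the norm of $\tilde K$ restricted to the small clusters, and put $h=\tilde Ks$. Equation (3.3) gives, for every spin configuration,

$$\kappa\lesssim y,\qquad \sum_{\alpha\ \rm small}|h_\alpha|^2\lesssim y^2\Sigma . \tag{3.4}$$

### B. The thermal average

Fix all spins outside a small cluster $\alpha$. Then $s_\alpha$ has the distribution of the isolated cluster in the field $h_\alpha$, which does not depend on $s_\alpha$. Let $u_\alpha(h_\alpha)$ be its mean and $G_\alpha(h_\alpha)=\partial u_\alpha/\partial h_\alpha$ its covariance matrix.

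Since $|s_\alpha|^2\le nm$, we have $G_\alpha\le nm$. The first two derivatives of $G_\alpha$ are cumulants of bounded variables, so they are $O(1)$ however strong the internal couplings are. Also $G_\alpha$ is even in $h_\alpha$. Therefore

$$\|G_\alpha(h_\alpha)-G_\alpha(0)\|\lesssim\min(|h_\alpha|,|h_\alpha|^2). \tag{3.5}$$

Write $G(h)$ for the block diagonal matrix of the small clusters, and put $G=G(0)$. Regard $v$ as a vector along the first spin axis, restricted to the small clusters. Define

$$f=\sum_{\alpha\ \rm small}v_\alpha\cdot u_\alpha(h_\alpha),\qquad X=v\cdot s-f .$$

For any function $\psi$ of the spins,

$$\langle X\psi\rangle=\sum_{\alpha\ \rm small}\big\langle\mathrm{Cov}_\alpha(v_\alpha\cdot s_\alpha,\psi)\big\rangle, \tag{3.6}$$

where $\mathrm{Cov}_\alpha$ is taken with the other spins fixed. In particular $\langle X\,v\cdot s\rangle=\langle XM\rangle$, so $\langle X^2\rangle=\langle XM\rangle-\langle Xf\rangle$. This yields the identity

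$$\langle M^2\rangle=\langle XM\rangle+\langle Xf\rangle+\langle(M-X)^2\rangle . \tag{3.7}$$

By (3.4)–(3.6), the first term is

$$\langle XM\rangle=\langle v\cdot G(h)v\rangle=v\cdot Gv+O(y^2\Sigma). \tag{3.8}$$

For the second term, change the spins of one small cluster by $\Delta$. This changes the fields on the small clusters by a vector of norm $O(y)$. Taylor's formula gives

$$f(s+\Delta)-f(s)=g_\alpha\cdot\Delta+O(y^2),\qquad g=\tilde KG(h)v, \tag{3.9}$$

with $\tilde K$ restricted to the small clusters. Draw $\Delta$ by resampling $s_\alpha$ from its conditional distribution. Then $\mathrm{Cov}_\alpha(v_\alpha\cdot s_\alpha,f)$ is half the mean of $(v_\alpha\cdot\Delta)[f(s+\Delta)-f(s)]$.

Replace $g$ by the spin-independent vector $g^0=\tilde KGv$. By (3.4), (3.5) and the Cauchy–Schwarz inequality, the total error is of order

$$\sum_\alpha|g_\alpha-g^0_\alpha|\le\Sigma^{1/2}|g-g^0|\lesssim y^2\Sigma .$$

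What remains is $\langle v\cdot G(h)g^0\rangle$. Replacing $G(h)$ by $G$ costs $O(y^2\Sigma)$ again, because $|g^0|\lesssim y\Sigma^{1/2}$. Thus

$$\langle Xf\rangle=v\cdot G\tilde KGv+O(y^2\Sigma). \tag{3.10}$$

### C. The remainder

The last term of (3.7) is nonnegative, which is all that (3.1) requires. For (3.2), suppose that there are no large clusters. Then $M-X=f$, and $\langle f\rangle=0$ because $f$ is odd in the spins. We bound its variance by the Gaussian decoupling argument of Bauerschmidt and Bodineau [12].

Since the spins have fixed length, adding $\kappa$ to the diagonal of $\tilde K$ does not change the Gibbs measure. Put $B=(\tilde K+\kappa)^{1/2}$, so that $\|B\|^2\le2\kappa$. Write $\exp(|Bs|^2/2)$ as the average of $\exp(z\cdot Bs)$ over a standard Gaussian vector $z$.

At fixed $z$ the clusters are independent, and the covariance matrix of $s$ is at most $nm$. For small $\delta$ and $y$ we have $4\kappa nm\le1$. The marginal density of $z$ is then $e^{-W(z)}$, with Hessian $W''\ge1-2\kappa nm\ge1/2$.

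For such a density the Brascamp–Lieb inequality [13] states that $\mathrm{Var}\,\psi\le2\langle|\nabla\psi|^2\rangle$. Apply it to the conditional mean $\langle f\rangle_z$, whose gradient is $B\,\mathrm{Cov}_z(s,f)$. The squared norm of this gradient is at most $2\kappa nm\,\mathrm{Var}_zf$. Adding the variance at fixed $z$, we find

$$\mathrm{Var}\,f\le2\,\langle\mathrm{Var}_zf\rangle . \tag{3.11}$$

For independent clusters, the Efron–Stein inequality [14] bounds $\mathrm{Var}_zf$ by half the sum of the mean square changes of $f$ when one cluster is resampled. By (3.9) this sum is $O(y^2\Sigma)$. Hence

$$\langle(M-X)^2\rangle\lesssim y^2\Sigma . \tag{3.12}$$

A large cluster is present with probability at most $CVe^{-cm}$. In that case we bound $(M-X)^2$ by a constant times the square of the number of dipoles. By the Cauchy–Schwarz inequality, the contribution to $F_V$ is at most $CV^{3/2}e^{-cm/2}$. For $V\le\exp(y^{-\delta})$ this is smaller than any power of $y$. If the large clusters are removed, the contribution is absent.

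### D. The configurational average

It remains to average (3.8) and (3.10). For $\mathbf r\neq0$ write

$$\Gamma(\mathbf r)=D(\mathbf r)-\frac{1}{2V},\qquad D^{\mu\nu}(\mathbf r)=\frac1V\sum_{\mathbf k\ne0}\Big(\frac{k^\mu k^\nu}{k^2}-\frac{\delta^{\mu\nu}}2\Big)e^{i\mathbf k\cdot\mathbf r}. \tag{3.13}$$

The kernel $D$ is bounded by $C/r^2$ and changes sign when $\mathbf r$ is rotated by $90^\circ$. Now rotate all *positions* by $90^\circ$, keeping the vectors $\mathbf a_i$ fixed. This preserves the distribution of the defects and the division into clusters, and it acts on the couplings as

$$K_{ij}=d_{ij}-\frac yV\mathbf a_i\cdot\mathbf a_j\ \longrightarrow\ -d_{ij}-\frac yV\mathbf a_i\cdot\mathbf a_j,\qquad d_{ij}=2y\,\mathbf a_i\cdot D(\mathbf r_i-\mathbf r_j)\mathbf a_j . \tag{3.14}$$

The same rotation underlies Keller's duality for planar conductors [15].

Consider first $v\cdot Gv$. Let $c_{ij}=\langle s_i^1s_j^1\rangle$ in an isolated small cluster. By spin rotation symmetry $c_{ii}=1$, so the diagonal terms have mean $V/2+O(Ve^{-cm})$.

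Let $\omega(K)$ be the correlation of two isolated spins with coupling $K$. It is odd in $K$ and has bounded derivatives. For each pair $e$ in the cluster put $k_e=\min(1,|K_e|)$. We claim that

$$|c_{ij}-\omega(K_{ij})|\lesssim\sum_{e\ne e'}k_ek_{e'} . \tag{3.15}$$

The difference on the left is bounded and has bounded first and second derivatives in the couplings. It vanishes when at most one coupling is nonzero. There are two cases.

- If all $|K_e|\le1$, switch the couplings on one at a time. The increment due to $K_e$ vanishes when the earlier couplings are zero, so it is $O(|K_e|\sum_{e'<e}|K_{e'}|)$.
- If some $|K_e|>1$, then $k_e=1$. Switching off all the other couplings bounds the difference by $O(\min(1,\sum_{e'\ne e}|K_{e'}|))$.

This proves (3.15).

Distances within a small cluster are less than $m$, and

$$\int_{r<m}d^2r\,\min(1,Cy/r^2)\lesssim y\ln(1/y). \tag{3.16}$$

Two distinct pairs involve two independent relative positions of the Poisson process. The right side of (3.15), summed over all small clusters, therefore has mean $O(Vy^2\ln^2y)$.

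We are left with $\sum v_iv_j\,\omega(K_{ij})$, taken over pairs within small clusters. This sum contains the strongly coupled pairs. Average it with its image under (3.14). Since $\omega$ is odd, each term is reduced to $O(y/V)$. The mean of the sum is thus $O(y)$, which is $O(y^2V)$ for $V\ge1/y$. Hence

$$\overline{v\cdot Gv}=V\big[\tfrac12+O(y^2\ln^2y)\big]. \tag{3.17}$$

For (3.10) write $Gv=v+b$, so that

$$v\cdot G\tilde KGv=v\cdot\tilde Kv+b\cdot\tilde K(2v+b).$$

In the first term, the part containing $d_{ij}$ averages to zero by (3.14). The rest is $-(y/V)\,|\sum_iv_i\mathbf a_i|^2$ with the pairs from the same cluster omitted, an omission of mean $O(y)$. Since $\overline{v_i\mathbf a_i}=\mathbf e/2$,

$$\overline{v\cdot\tilde Kv}=V\big[-\tfrac14y+O(y^2)\big]. \tag{3.18}$$

For the second term, $|b_i|\lesssim\min(1,\sum_ek_e)$, where $e$ runs over the pairs in the cluster of $i$. By (3.16), $\beta=\sum_i|b_i|$ has mean $O(Vy\ln(1/y))$.

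The operator $\Gamma$ is a matrix of products of Riesz transforms. It is therefore bounded on $L^q$ for every $1<q<\infty$ [16], and by scaling its norm does not depend on $V$. With $1/q+1/q'=1$, we have $\|\boldsymbol\phi_b\|_{q'}\lesssim\beta^{1/q'}$ and $\|\boldsymbol\phi_{2v+b}\|_q\lesssim\Sigma^{1/q}$. Equation (3.3) and Hölder's inequality give

$$|b\cdot\tilde K(2v+b)|\lesssim y\big(\beta^{1-1/q}\Sigma^{1/q}+\beta\big). \tag{3.19}$$

The mean of the right side is $O(Vy^{2-2/q})$.

Collecting (3.8), (3.10) and (3.17)–(3.19), and choosing $q$ large and $\delta$ small, we obtain

$$\Big|\frac1V\,\overline{\langle XM\rangle+\langle Xf\rangle}-\frac12+\frac y4\Big|\le Cy^{2-\epsilon}. \tag{3.20}$$

Substitution into (3.7) and (2.9) proves (3.1). Together with Sec. III C it proves (3.2). Removing the large clusters commutes with the rotation (3.14), so the same estimates prove the last assertion. ∎

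## IV. THE CORRELATION LENGTH AND THE NÉEL TEMPERATURE

The bound (3.11) applies to any function of the spins. Applied to linear functions, it shows that the dipole susceptibility is bounded for small $y$, apart from the exponentially rare large clusters. Thus the dipoles are paramagnetic and can be integrated out.

On scales much larger than $x^{-1/2}$ this leaves the $O(N)$ sigma model with stiffness $JF(y)$. No term linear in $\nabla\vec\Omega$ appears, because the equilibrium average preserves spin rotation symmetry.

For $N\ge3$ the stiffness of the sigma model flows as $d\rho_s/d\ln L=-(N-2)T/2\pi$ [17]. Integrating until $\rho_s\sim T$ gives

$$\ln\xi=\frac{2\pi J}{(N-2)T}\Big[1-\frac{Ux}{T}+\frac12\Big(\frac{Ux}{T}\Big)^2+O(y^{3-\epsilon})\Big], \tag{4.1}$$

up to a prefactor of $\xi$ that is a power of $T$. For $N=3$ and the same $U$, this $\xi$ exceeds the one following from (1.2) by the factor $\exp(\pi Jy^2/3T)$, to second order in $y$.

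For weakly coupled planes, the usual criterion $T_N\sim J_\perp\xi^2(T_N)$ fixes $\ln\xi(T_N)$ to logarithmic accuracy. Hence $T_N(x)/T_N(0)=F(Ux/T_N(x))$. With $z=Ux/T_N(0)$ the solution is

$$\frac{T_N(x)}{T_N(0)}=1-z-\frac{z^2}{2}+O(z^{3-\epsilon}). \tag{4.2}$$

Equation (1.2) would give $-2z^2/3$ for the quadratic term.

## V. FRUSTRATED PLAQUETTES

Let the four bonds of one plaquette equal $-J'$, with $J'$ above the canting threshold $0.376J$ of Ref. [6]. Take a large square box centered on the plaquette. There are now two mirror lines, and every defect bond crosses one of them.

Repeat the construction of Sec. II B in a quadrant, with $\theta$ odd under both reflections. Again $0<\theta<\pi/2$ in the quadrant. Equation (2.4) shows that $\mathcal L>0$ in the even-even sector. It also shows that $\mathcal L\ge0$ in the odd-odd sector, with the single null vector $\sin\theta$. By (2.3) the minimizing $\theta$ is then unique, so it is symmetric about the diagonal of the quadrant.

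The two mixed sectors are equivalent, and we must show that they are stable. Put $w=\cos\theta$, and let $E(g)$ be the form (2.4) in the even-even sector. Label the corner site $0$ and define

$$Y_1(g)=2J{\sum_i}'w_i^2g_i^2-2J'w_0^2g_0^2 .$$

The sum runs over the sites next to the first mirror line, other than the corner. Define $Y_2$ in the same way for the second line. The form in the odd-even sector is $E+Y_1$, and in the odd-odd sector it is $E+Y_1+Y_2$.

Replacing $g$ by $|g|$ does not raise $E+Y_1$, so take $g\ge0$. Let $g_-$ and $g_+$ be the pointwise minimum and maximum of $g$ and its reflection in the diagonal. Then

$$E(g_-)+E(g_+)\le2E(g),\qquad Y_1(g_-)\le Y_1(g),\qquad Y_2(g_-)\le Y_1(g).$$

The first inequality holds bond by bond. The other two use the fact that $g_-$ equals $g$ at the corner. Adding them gives, for $g\ne0$,

$$2(E+Y_1)(g)\ge(E+Y_1+Y_2)(g_-)+E(g_+)>0 . \tag{5.1}$$

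Thus the odd-odd texture is the unique ground state, up to rotation of $\vec\sigma$, for every $J'$ above the threshold.

This texture is even under inversion through the center of the plaquette. The terms in (2.5) cancel in pairs, and

$$\mathbf P=0,\qquad U=0 . \tag{5.2}$$

Plaquettes therefore give no term of order $x/T$ in the stiffness. Reference [6] reaches this conclusion for the ferromagnet but not for the antiferromagnet, although the two have the same classical partition function.

The correlation length was inferred there from the spin-wave velocity. In the antiferromagnet the canted plaquette can carry a net magnetic moment. Such a moment affects the velocity through the uniform susceptibility without affecting the stiffness.

## VI. DISCUSSION

To the order obtained, Eq. (1.3) is the Clausius–Mossotti expression $(2-y)/(2+y)$. The quadratic term comes entirely from the constant in (3.13), that is, from the Lorentz local field. Laws of this type are known for linear inclusions [18], but rigid dipoles saturate in the field of a close neighbor.

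In virial expansions for dilute magnets [19], close pairs normally supply the leading correction. Here they cancel. Every pair is as probable as its partner rotated by $90^\circ$, and the two have opposite couplings. This is why the coefficient $1/2$ is the same for XY and Heisenberg spins and for any mixture of defect bonds.

Equation (1.2) describes a different situation, in which the moments cannot respond to each other. It agrees with the equilibrium result at first order, but not at second.

Our results also affect the comparison with experiment in Ref. [6], which favored plaquettes because the bond amplitude seemed too small. In the classical limit, symmetric plaquettes do not contribute at all, and the bond amplitude is three to four times the mean-field value.

Several questions remain open. We have treated classical spins and static properties only. For $V>\exp(y^{-\delta})$, the lower bound (3.2) is proved only after removing clusters whose concentration vanishes faster than any power of $y$. Their neglect in Sec. IV is an assumption. We have not calculated the cubic term of $F$. The method does not reach $y\gtrsim1$, so it does not decide whether the order survives at $T=0$ [7–9].

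## APPENDIX: THE DIPOLE MOMENT OF A BOND

Put $J=1$ and orient each bond in the direction of increasing $\theta$. The Poisson equation of Sec. II B is solved by

$$\eta_e=\sum_{e'}\Pi_{ee'}q_{e'},\qquad \Pi_{(ij),(kl)}=\tfrac12(R_{il}+R_{jk}-R_{ik}-R_{jl}). \tag{A1}$$

Here $R$ is the resistance between two sites of the square lattice [20]. For the separations $(1,0)$, $(1,1)$, $(2,0)$, $(2,1)$ and $(3,0)$ it equals $1/2$, $2/\pi$, $2-4/\pi$, $4/\pi-1/2$ and $17/2-24/\pi$.

Label the defect bond $0$. Let $A$ denote the four perpendicular bonds at its ends, $B$ its two continuations, and $C$ the two adjacent parallel bonds.

*Near the threshold* the linear solution $\eta_e=2\Pi_{e0}\eta_0$ suffices, and $p=2\eta_0$. The energy relative to the collinear state is

$$-\tfrac12t\eta_0^2+\tfrac1{24}(1-Q)\eta_0^4,\qquad Q=\sum_{e\ne0}(2\Pi_{e0})^4 . \tag{A2}$$

The ratio $2\Pi_{e0}$ equals $1-2/\pi$ on the bonds $A$, and $4/\pi-1$ on $B$ and $C$. It is about $0.09$ on the next twelve bonds and smaller beyond, so $Q\simeq0.093$. Minimizing (A2) gives $p^2=24t/(1-Q)$. Restoring $J$,

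$$U=\frac{12\,Jt}{(N-1)(1-Q)}\simeq6.6\,Jt\qquad(N=3,\ t\ll1). \tag{A3}$$

*For $t\to\infty$* the two end spins are opposite, so $\eta_0=\pi$. We keep $q=\eta-\sin\eta$ on the eight bonds $A$, $B$, $C$. On the other host bonds $\eta<0.3$ and $q<0.005$, and we neglect it. Equation (A1) becomes

$$\begin{aligned}
\pi&=0.500\,q_0+0.727\,q_A+0.273\,(q_B+q_C),\\
\eta_A&=0.182\,q_0+0.500\,q_A+0.137\,(q_B-q_C),\\
\eta_B&=0.137\,q_0+0.273\,q_A+0.454\,q_B,\\
\eta_C&=0.137\,q_0-0.273\,q_A+0.546\,q_C .
\end{aligned} \tag{A4}$$

Substitution confirms the approximate solution $q_0=5.80$, $\eta_A=1.19$, $\eta_B=0.92$, $\eta_C=0.76$. Hence $p=q_0-2q_B+2q_C\simeq5.7$, and $U\simeq8J$ for $N=3$.

## REFERENCES

1. A. Aharony, R. J. Birgeneau, A. Coniglio, M. A. Kastner and H. E. Stanley, Phys. Rev. Lett. **60**, 1330 (1988).
2. J. Villain, J. Phys. C **10**, 4793 (1977); Z. Phys. B **33**, 31 (1979).
3. G. N. Parker and W. M. Saslow, Phys. Rev. B **38**, 11718 (1988).
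4. J. Vannimenus, S. Kirkpatrick, F. D. M. Haldane and C. Jayaprakash, Phys. Rev. B **39**, 4634 (1989).
5. L. I. Glazman and A. S. Ioselevich, Z. Phys. B **80**, 133 (1990).
6. I. Ya. Korenblit, arXiv:cond-mat/9407111.
7. V. Cherepanov, I. Ya. Korenblit, A. Aharony and O. Entin-Wohlman, arXiv:cond-mat/9808235, Eq. (55).
8. F. Krüger and S. Scheidl, arXiv:cond-mat/0110061.
9. J. Niedda, A. Coraggio, G. Bracci-Testasecca and A. Scardicchio, arXiv:2607.20036.
10. D. H. Lyons and T. A. Kaplan, Phys. Rev. **120**, 1580 (1960).
11. A. Scaramucci *et al.*, arXiv:1610.00784.
12. R. Bauerschmidt and T. Bodineau, J. Funct. Anal. **276**, 2582 (2019).
13. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
14. B. Efron and C. Stein, Ann. Statist. **9**, 586 (1981).
15. J. B. Keller, J. Math. Phys. **5**, 548 (1964).
16. E. M. Stein and G. Weiss, *Introduction to Fourier Analysis on Euclidean Spaces* (Princeton, 1971), Chaps. VI and VII.
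17. A. M. Polyakov, Phys. Lett. B **59**, 79 (1975); S. Chakravarty, B. I. Halperin and D. R. Nelson, Phys. Rev. B **39**, 2344 (1989).
18. M. Duerinckx and A. Gloria, arXiv:2211.05379.
19. A. I. Larkin and D. E. Khmel'nitskii, Sov. Phys. JETP **31**, 958 (1970).
20. J. Cserti, Am. J. Phys. **68**, 896 (2000).
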